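\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}

\title[The hyperplane criterion for dilated measures]
{A short proof of the hyperplane criterion for dilated measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\nu$ be a Borel probability measure on $\R^{m}$. A theorem of Sun says
that $\nu$ is weakly equidistributed for every ergodic $\R^{m}$-system whose
double Birkhoff averages converge almost everywhere if and only if $\nu$
vanishes on all hyperplanes. We derive this theorem, and its version for a
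single system, from the classical ergodic theorems. The proof needs no
characteristic factors, no nilsystems and no spectral theorem.

Weak equidistribution means convergence along a set of times of density 1.
In Sun's argument, and in ours, this set depends on the function and on the
point, while Sun's printed definition asks for a single set. We show that
with a single set the theorem is false, already for a rotation on a solenoid.
\end{abstract}

\section{Introduction}

\subsection{Dilated measures and strong equidistribution}
Fix $m\in\mathbb{N}$. By an \emph{$\R^{m}$-system}
$\X=(X,\mathcal{X},\mu,(T_{\alpha})_{\alpha\in\R^{m}})$ we mean a measurable,
measure preserving action of $\R^{m}$ on a separable probability
space.\footnote{As usual, measurability refers to the map
$(\alpha,x)\mapsto T_{\alpha}x$. This is needed for Fubini's theorem, both
here and in \cite{S}.}
It is \emph{ergodic} if its only invariant functions are the
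constants.\footnote{Invariance is understood modulo null sets. Strict
invariance gives the same notion, since an invariant set $B$ agrees almost
everywhere with
$\{x\colon T_{\alpha}x\in B\text{ for Lebesgue-a.e. }\alpha\}$.}
Throughout, $\nu$ is a Borel probability measure on $\R^{m}$, and elements of
$L^{\infty}(\mu)$ are represented by bounded measurable functions. The
averages over the dilates of $\nu$ are
$$M_{t}f(x)=\int_{\R^{m}}f(T_{t\alpha}x)\,d\nu(\alpha),\qquad t\geq 0.$$

One calls $\nu$ \emph{strongly equidistributed} for $\X$ if
$M_{t}f\to\int f\,d\mu$ almost everywhere as $t\to\infty$, for each
$f\in L^{\infty}(\mu)$. For ergodic systems this was established for spheres
by Jones \cite{J} ($m\geq 3$) and Lacey \cite{La} ($m=2$), and for compactly
supported measures of Fourier dimension above 1 by Bj\"orklund \cite{Bj}.
Norm convergence for singular $\nu$ has been studied by Ryzhikov \cite{R} and
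by Bychkov and Ryzhikov \cite{BR}.

\subsection{Weak equidistribution and the hyperplane criterion}
Chaika and Hubert \cite{CH}, on translation surfaces, and Kra, Shah and Sun
\cite{KSS}, on nilmanifolds, relaxed the problem by discarding a few times
$t$. A measurable set $A\subseteq[0,\infty)$ has \emph{density 1} if
$|A\cap[0,R]|/R\to 1$ as $R\to\infty$.

\begin{defn}\label{def}
The measure $\nu$ is \emph{weakly equidistributed} for $\X$ if, for every
$f\in L^{\infty}(\mu)$ and $\mu$-a.e.\ $x\in X$, there is a set $A$ of
density 1 such that
$$\lim_{t\in A,\ t\to\infty}M_{t}f(x)=\int_{X}f\,d\mu.$$
\end{defn}

By the lemma of Koopman and von Neumann \cite{KN}, a bounded measurable
function $g\geq 0$ on $[0,\infty)$ tends to 0 along some set of density 1
exactly when $\frac{1}{R}\int_{0}^{R}g\,dt\to 0$. Since $M_{t}1=1$, weak
equidistribution therefore says that, for every $f\in L^{\infty}(\mu)$ of mean
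zero,
\begin{equation}\label{Q}
Q_{R}f(x):=\frac{1}{R}\int_{0}^{R}|M_{t}f(x)|^{2}\,dt\longrightarrow 0
\qquad\text{for $\mu$-a.e.\ $x$.}
\end{equation}

Following Sun \cite{S}, we call $\X$ \emph{good for double Birkhoff averages},
or simply \emph{good}, when the averages
\begin{equation}\label{double}
\frac{1}{R}\int_{0}^{R}f_{1}(T_{t\alpha}x)f_{2}(T_{t\beta}x)\,dt
\end{equation}
converge almost everywhere as $R\to\infty$, for each choice of
$f_{1},f_{2}\in L^{\infty}(\mu)$ and $\alpha,\beta\in\R^{m}$. Our purpose is
to give a short proof of the main theorem of \cite{S}.

\begin{thm}[{\cite[Theorem 1.1]{S}}]\label{main}
The measure $\nu$ is weakly equidistributed for every good ergodic
$\R^{m}$-system if and only if it gives measure zero to every affine
hyperplane of $\R^{m}$.
\end{thm}

We also reprove the two results from which Sun deduces it. Write $W(\X)$ for
the set of $\gamma\in\R^{m}$ such that the flow $(T_{t\gamma})_{t\in\R}$ has
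more invariant functions than the whole action. For ergodic $\X$, these are
the directions whose flow is not ergodic.

\begin{thm}[{\cite[Theorem 1.3]{S}}]\label{single}
Let $\X$ be an ergodic $\R^{m}$-system.
\begin{enumerate}
\item[(i)] If $\X$ is good and $\nu$ vanishes on every translate of $W(\X)$,
then $\nu$ is weakly equidistributed for $\X$.
\item[(ii)] If some translate of $W(\X)$ has positive $\nu$-measure, then
$\nu$ is not weakly equidistributed for $\X$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{S}}]\label{geo}
For every $\R^{m}$-system $\X$, the set $W(\X)$ is an at most countable union
of proper linear subspaces.
\end{thm}

The order of the quantifiers in Definition \ref{def} needs comment. In the
definition printed in \cite{S}, the set $A$ is chosen first, before $f$ and
$x$. What the argument of \cite{S} establishes, however, is \eqref{Q}, that
is, Definition \ref{def}. In \cite{CH}, too, the set depends on the point.
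The negative assertions of Theorems \ref{main} and \ref{single} imply their
printed versions. We do not prove the printed versions of the positive
assertions, because they are false in every dimension. In fact $A$ can be
freed neither from $x$ nor from $f$.

\begin{prop}\label{counter}
For every $m$ there are a measure $\nu$ vanishing on all hyperplanes, a good
ergodic $\R^{m}$-system on a compact abelian group $X$, and a Borel set
$E\subseteq X$ with $\mu(E)\leq 1/3$, such that:
\begin{enumerate}
\item[(i)] for every set $A$ of density 1 and $\mu$-a.e.\ $x$, we have
$M_{t}\one_{E}(x)=1$ for arbitrarily large $t\in A$;
\item[(ii)] for every family $(A_{x})_{x\in X}$ of sets of density 1 with
$\{(x,t)\colon t\in A_{x}\}$ Borel, there is a translate $E'$ of $E$ such
that, for $\mu$-a.e.\ $x$, we have $M_{t}\one_{E'}(x)=1$ for arbitrarily large
$t\in A_{x}$.
\end{enumerate}
\end{prop}

A single set does suffice for convergence in norm; see Remark \ref{uniform}.

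Like Sun, we begin by expanding the square in \eqref{Q} into the double
averages \eqref{double}. This step comes from \cite[Proposition 1]{CH}, where
it is credited to Gou\"ezel. Sun then identifies the limits of the double
averages as functions of $x$. That requires Host--Kra factors for
$\R^{m}$-actions, Ziegler's structure theorem and Leibman's equidistribution
theorem on nilmanifolds. We avoid all of this by observing that the limit of
$Q_{R}f$ is nonnegative, so that only its integral matters, and the mean
ergodic theorem computes that integral. The underlying formula for
$\|M_{t}f\|_{2}^{2}$ is standard (see \cite[Theorem 3.1]{R} for its use with
mixing flows), and for a circle rotation the computation is Wiener's lemma.

Theorem \ref{geo} is obtained in \cite{S} from a relative form of the
spectral theorem of Pugh and Shub on ergodic elements \cite{PS}. Robinson,
Rosenblatt and \c{S}ahin \cite{RRS} describe the non-ergodic directions by
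decomposing the spectral measure. We use instead an orthogonality argument,
modelled on the textbook proof that a flow has only countably many
eigenvalues.

\subsection{Organization of the paper}
Section \ref{s2} proves Theorem \ref{geo}, and Section \ref{s3} proves
Theorems \ref{single} and \ref{main}. These two sections are the whole proof.
Section \ref{s4}, on which they do not depend, contains the counterexample.

\section{Non-ergodic directions}\label{s2}

Let $\X$ be an $\R^{m}$-system and put $U_{\alpha}f=f\circ T_{\alpha}$. Let
$H$ be the orthogonal complement in $L^{2}(\mu)$ of the $\R^{m}$-invariant
functions. For a linear subspace $V\subseteq\R^{m}$, let $P_{V}$ be the
orthogonal projection of $H$ onto
$$H_{V}=\{f\in H\colon U_{\alpha}f=f\text{ for all }\alpha\in V\}.$$
When $V=\R\gamma$ we write $P_{\gamma}$ and $H_{\gamma}$. Thus
$\gamma\in W(\X)$ means $H_{\gamma}\neq\{0\}$. Call $V$ \emph{non-ergodic} if
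$H_{V}\neq\{0\}$. The following lemma contains Theorem \ref{geo}.

\begin{lem}\label{max}
There are at most countably many maximal non-ergodic subspaces. They are
proper, and their union is $W(\X)$.
\end{lem}

\begin{proof}
Since $\R^{m}$ is abelian, each unitary $U_{\alpha}$ maps $H_{V}$ onto itself,
and so commutes with $P_{V}$. Let $V\neq V'$ be maximal non-ergodic subspaces
and let $f\in H_{V'}$. Then $P_{V}f$ is invariant under both $V$ and $V'$, so
it lies in $H_{V+V'}$, which is $\{0\}$ by maximality. Hence
$H_{V}\perp H_{V'}$. As $H$ is separable, there are at most countably many
such $V$. They are proper because $H_{\R^{m}}=\{0\}$.

If $\gamma$ lies in a non-ergodic subspace $V$, then
$H_{\gamma}\supseteq H_{V}\neq\{0\}$. Conversely, if $H_{\gamma}\neq\{0\}$,
then a non-ergodic subspace of largest dimension containing $\gamma$ is
maximal.
\end{proof}

\section{Proof of the main theorems}\label{s3}

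In this section $\X$ is ergodic, so $H$ consists of the functions of mean
zero. Von Neumann's mean ergodic theorem, applied to the flow
$(T_{t\gamma})_{t\in\R}$, gives
\begin{equation}\label{mean}
\lim_{R\to\infty}\frac{1}{R}\int_{0}^{R}\langle U_{t\gamma}f,f\rangle\,dt
=\|P_{\gamma}f\|_{2}^{2}\qquad(f\in H,\ \gamma\in\R^{m}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{single}]
Let $f\in L^{\infty}(\mu)$ have mean zero. Expanding the square,
\begin{equation}\label{expand}
Q_{R}f(x)=\iint\Bigl(\frac{1}{R}\int_{0}^{R}
f(T_{t\alpha}x)\overline{f(T_{t\beta}x)}\,dt\Bigr)\,d\nu(\alpha)\,d\nu(\beta).
\end{equation}
Integrate in $x$, using
$\langle U_{t\alpha}f,U_{t\beta}f\rangle=\langle U_{t(\alpha-\beta)}f,f\rangle$.
By \eqref{mean} and bounded convergence,
\begin{equation}\label{key}
\lim_{R\to\infty}\int_{X}Q_{R}f\,d\mu
=\iint\|P_{\alpha-\beta}f\|_{2}^{2}\,d\nu(\alpha)\,d\nu(\beta).
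\end{equation}

(i) The bracket in \eqref{expand} is bounded, measurable in
$(\alpha,\beta,x)$ and continuous in $R$, so the set of triples at which it
converges is measurable. Since $\X$ is good, Fubini's theorem shows that for
a.e.\ $x$ it converges for $\nu\times\nu$-a.e.\ $(\alpha,\beta)$. By bounded
convergence, $Q_{R}f$ converges almost everywhere to a function $Q\geq 0$, and
$\int Q\,d\mu$ equals the right side of \eqref{key}. For each $\beta$, the
integrand there vanishes unless $\alpha$ belongs to the $\nu$-null set
$W(\X)+\beta$. Hence $\int Q\,d\mu=0$, so $Q=0$ almost everywhere. This is
\eqref{Q}.

(ii) By Lemma \ref{max}, there are a non-ergodic subspace $V$ and a vector
$\beta_{0}$ with $\nu(V+\beta_{0})>0$. A suitable level set of a nonzero
element of $H_{V}$ is a $V$-invariant set $B$ with $0<\mu(B)<1$. Take
$f=\one_{B}-\mu(B)$. Then $P_{\alpha-\beta}f=f$ whenever
$\alpha,\beta\in V+\beta_{0}$, so the limit in \eqref{key} is at least
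$\nu(V+\beta_{0})^{2}\|f\|_{2}^{2}>0$. By bounded convergence, \eqref{Q}
fails.
\end{proof}

For the necessity in Theorem \ref{main} we need the familiar fact that
rotations are good.

\begin{lem}\label{rot}
Let $X$ be a compact metrizable abelian group with Haar measure $\mu$, and let
$\phi\colon\R^{m}\to X$ be a continuous homomorphism with dense image. Then
the action $T_{\alpha}x=x+\phi(\alpha)$ is ergodic and good.
\end{lem}

\begin{proof}
An invariant function is fixed by a dense set of translations, hence by all
of them, and so is constant. If $f_{1},f_{2}$ are characters, the integrand in
\eqref{double} has the form $f_{1}(x)f_{2}(x)e^{ict}$ with $c\in\R$. So
\eqref{double} converges everywhere for trigonometric polynomials
$p_{1},p_{2}$. For bounded $f_{1},f_{2}$, replacing each $f_{i}$ by $p_{i}$
changes the integrand by at most
$$\|f_{2}\|_{\infty}\,|f_{1}-p_{1}|(T_{t\alpha}x)
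+\|p_{1}\|_{\infty}\,|f_{2}-p_{2}|(T_{t\beta}x).$$
By Birkhoff's theorem, the time averages of this bound converge almost
everywhere to a function $h$ with
$$\int_{X}h\,d\mu=\|f_{2}\|_{\infty}\|f_{1}-p_{1}\|_{1}
+\|p_{1}\|_{\infty}\|f_{2}-p_{2}\|_{1}.$$
Any two limit points of \eqref{double} differ by at most $2h(x)$. Choosing
first $p_{1}$ and then $p_{2}$ makes $\int h\,d\mu$ arbitrarily small, so
\eqref{double} converges almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\nu$ vanishes on hyperplanes. By Lemma \ref{max}, each translate
of $W(\X)$ is covered by countably many hyperplanes, so Theorem
\ref{single}(i) applies to every good ergodic system $\X$.

Suppose instead that $\nu(\xi^{\perp}+\beta)>0$ for some $\xi\neq 0$ and some
$\beta$. Let $\X$ be the circle $\R/\Z$ with $T_{\alpha}x=x+\alpha\cdot\xi$,
which is ergodic and good by Lemma \ref{rot}. The subspace $\xi^{\perp}$ acts
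trivially, so it lies in $W(\X)$. By Theorem \ref{single}(ii), $\nu$ is not
weakly equidistributed for $\X$.
\end{proof}

\section{Dependence of the set of times on the point and the
function}\label{s4}

The counterexample rests on a Cantor measure so thin that, over very many
scales, its dilates look like a fixed finite number of points. If $\one_{E}$
resembles an independent sequence along orbits, then at one of these scales
all the points will fall in $E$. Copying a model sequence into a system in
this way is a standard method for divergence results (see \cite{dJR}), and
thin Cantor measures are used in \cite[Theorem 4.1]{R} to obstruct norm
convergence.

Our model is a de Bruijn sequence. For all integers $b\geq 2$ and $L\geq 1$
there is a map $w\colon\Z/b^{L}\Z\to\{0,\dots,b-1\}$ such that every word of
length $L$ equals $(w(r),\dots,w(r+L-1))$ for exactly one $r$ \cite{M,G}. When
$r$ is uniformly distributed, these $L$ letters are therefore independent and
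uniformly distributed.

\begin{proof}[Proof of Proposition \ref{counter}]
\textbf{The system.} Let $X$ be the solenoid
$\varprojlim\R/2^{j}\Z$, with points $x=(x_{j})_{j\geq 0}$ and Haar measure
$\mu$. Let $T_{\alpha}$ add the first coordinate $\alpha_{1}$ of $\alpha$ to
every $x_{j}$. This system is ergodic and good by Lemma \ref{rot}.

\textbf{The measure.} For $k\geq 1$ put $N_{k}=k+k\,4^{k2^{k}}$. Let $\rho$ be
the law of $1+\sum_{k\geq 1}\epsilon_{k}5^{-N_{k}}$, where the $\epsilon_{k}$
are independent and uniform on $\{0,1\}$. As $\rho$ has no atoms, Fubini's
theorem shows that $\nu=\rho^{\otimes m}$ vanishes on hyperplanes. The support
$K$ of $\rho$ lies in $[1,2]$, and for each $k$ it is covered by $2^{k-1}$
intervals of length $\frac{5}{4}5^{-N_{k}}$.

\textbf{The set.} For each $k$ take a de Bruijn sequence $w_{k}$ with
$b=4^{k}$ and $L=5^{N_{k}}$. Its period is a power of two, say $2^{j(k)}$. Let
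$$E_{k}=\{x\in X\colon w_{k}(\lfloor x_{j(k)}\rfloor)=0\},
\qquad E=\bigcup_{k\geq 1}E_{k}.$$
Then $\mu(E_{k})=4^{-k}$, so $\mu(E)\leq 1/3$.

\textbf{Proof of (i).} A set $A$ of density 1 contains a point
$t_{n}\in[5^{n},2\cdot 5^{n}]$ for every $n$ beyond some $n_{0}$. Fix
$k>n_{0}$ and write $x_{j(k)}=r+s$, where $r\in\Z/2^{j(k)}\Z$ and $s\in[0,1)$
are independent and uniformly distributed. Condition on $s$, and put
$$D_{n}=\{\lfloor s+t_{n}a\rfloor\colon a\in K\},\qquad k\leq n<N_{k}.$$
The set $s+t_{n}K$ is covered by $2^{k-1}$ intervals of length at most $1/2$,
so $D_{n}$ has at most $2^{k}$ elements. Also
$D_{n}\subseteq[5^{n},5^{n+1})$, so the sets $D_{n}$ are disjoint subsets of
$[0,5^{N_{k}})$. Consequently the $N_{k}-k$ events
$$w_{k}(r+i)=0\quad\text{for all }i\in D_{n}$$
are independent, and each has probability at least $4^{-k2^{k}}$. The event
with index $n$ implies $M_{t_{n}}\one_{E_{k}}(x)=1$. Integrating over $s$,
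$$\mu\bigl\{x\colon M_{t_{n}}\one_{E_{k}}(x)<1\text{ for all }
k\leq n<N_{k}\bigr\}\leq\bigl(1-4^{-k2^{k}}\bigr)^{N_{k}-k}\leq e^{-k}.$$
By the Borel--Cantelli lemma, for a.e.\ $x$ and all large $k$ there is
$n\geq k$ with $M_{t_{n}}\one_{E}(x)=1$. Only countably many times were used,
so the conclusion survives a change of $E$ on a null set.

\textbf{Proof of (ii).} Let $G$ be the set of $(x,y)\in X\times X$ such that
$M_{t}\one_{E}(x+y)=1$ for arbitrarily large $t\in A_{x}$. It is a countable
intersection of projections of Borel sets, hence measurable for the completion
of $\mu\times\mu$. For each $x$, part (i) with $A=A_{x}$ shows that
$(x,y)\in G$ for a.e.\ $y$. By Fubini's theorem there is a $y$ such that
$(x,y)\in G$ for a.e.\ $x$. Since $M_{t}\one_{E}(x+y)=M_{t}\one_{E-y}(x)$, we
may take $E'=E-y$.
\end{proof}

\begin{rem}\label{uniform}
Two kinds of uniformity do hold. Let $\X$ be ergodic and let $\nu$ vanish on
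every translate of $W(\X)$.
\begin{enumerate}
\item[(a)] Whether or not $\X$ is good, there is one set $A$ of density 1
along which $M_{t}f\to\int f\,d\mu$ in $L^{2}(\mu)$ for all $f\in L^{2}(\mu)$.
\item[(b)] If $\X$ is good and $X$ is a compact metric space with its Borel
$\sigma$-algebra, then for a.e.\ $x$ there is one set $A_{x}$ of density 1
along which $M_{t}f(x)\to\int f\,d\mu$ for all $f\in C(X)$.
\end{enumerate}
To see this, choose functions $f_{1},f_{2},\dots$ of mean zero, bounded by 1,
which together with the constants span a dense subspace of $L^{2}(\mu)$ in
case (a), or of $C(X)$ in case (b). The time averages of
$\sum_{i}2^{-i}\|M_{t}f_{i}\|_{2}^{2}$ tend to zero by \eqref{key}, and in
case (b) those of $\sum_{i}2^{-i}|M_{t}f_{i}(x)|^{2}$ tend to zero for a.e.\
$x$ by \eqref{Q}. The Koopman--von Neumann lemma gives a set that serves all
the $f_{i}$. It serves every $f$, because $M_{t}$ is a contraction for both
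the $L^{2}$ norm and the supremum norm. The argument for (b) is that of
\cite{CH}.
\end{rem}

\end{document}
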